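\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\dS}{\operatorname{dS}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Positive causal HS-spheres]{Links of collisions in AdS spacetimes\\
A short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Barbot, Bonsante and Schlenker,
of positive causal HS-structures on the sphere. These structures describe the
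collisions of particles in 3-dimensional AdS spacetimes. A light ray going from one
circle of photons to another forces both circles to develop onto the whole universal
cover of the projective line. The Gauss--Bonnet formula then shows that the adjacent
hyperbolic regions are disks.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Particles and their links}

In 3-dimensional gravity, a point particle is modelled by a cone singularity along a
line, and a collision by a point where several such lines meet. The geometry near a
collision is encoded in its \emph{link}, the sphere of rays issued from it. Away from
finitely many points, the link is locally modelled on the space $\HS^2$ of rays in
Minkowski space. It is therefore made of hyperbolic regions and de Sitter regions,
separated by circles of light-like rays, the \emph{circles of photons}.

\subsection{A classification of HS-spheres}

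Barbot, Bonsante and Schlenker showed that a link falls into one of four types as soon
as it is \emph{positive} (particles attract light) and \emph{causal}
\cite[Theorem 5.6]{BBS11}, see also \cite[Theorem 3.6]{BBS09}. Their result is
Theorem~\ref{tm:main} below. The difficult point is that two hyperbolic regions joined
by a de Sitter region have to be disks.

The proof in \cite{BBS11}, which is the only one we know of, is by contradiction. It
first looks for an outermost closed geodesic in the hyperbolic region, by an induction
on the cone points. It then removes the singularities of the de Sitter region by
surgery, identifies the resulting surface with an explicit quotient, and compares the
return maps of a light-like foliation before and after surgery.

\subsection{Light rays and convex curves}

The argument of Section~\ref{sc:class} is direct, and rests on two inequalities.
\begin{itemize}
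\item Along a light ray crossing a de Sitter annulus, one null coordinate can only
decrease. Its values at the two ends show that each boundary circle develops onto at
least a full turn (Proposition~\ref{pr:ds}).
\item Next to such a circle, a single circular arc closes up into a convex curve. Its
total curvature exceeds the area it encloses, so it bounds a disk
(Proposition~\ref{pr:hyp}).
\end{itemize}
Closed geodesics, regularized surfaces, return maps and the index formula are not
needed. The conclusion is also a little sharper: the argument of \cite{BBS11} gives
disks once the cusps are filled in, while here the two disks are seen to have no cusps.

\subsection{Related work}

Only definitions are assumed from \cite{BBS11}, whose numbering we quote from the arXiv
version. Two ideas are borrowed from it: applying the Poincar\'e--Bendixson theorem to
light-like lines, and cutting along those lines so that all positive singularities
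deflect light in the same direction (Corollary 5.3 and Proposition 5.4 there). The area
estimate is an elementary case of the comparison method of Heintze--Karcher \cite{HK78}
and Kasue \cite{Kas83}. Holonomies in the universal cover of $\mathrm{SO}_0(1,2)$ were
used to constrain particles of positive mass in \cite{CFGO94}, and the holonomy at
infinity of smooth asymptotically hyperbolic surfaces is studied in \cite{CW24}.

\section{Preliminaries}

\subsection{HS geometry}

Let $\HS^2$ be the sphere of rays issued from $0$ in $(\R^3,-x_0^2+x_1^2+x_2^2)$, with
its action of $G=\mathrm{SO}_0(1,2)$. The time-like rays form a future and a past
hyperbolic plane, $\HH^2_+$ and $\HH^2_-$. The space-like rays form the de Sitter
annulus $\dS^2$, time-oriented from $\partial\HH^2_-$ to $\partial\HH^2_+$.

The closure of $\dS^2$ consists of the rays through $(-\cos t,\cos\phi,\sin\phi)$ with
$0\le t\le\pi$, and the de Sitter metric is $(-dt^2+d\phi^2)/\sin^2t$. The coordinates
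$u=\phi-t$, $v=\phi+t$ identify the universal cover of this closure with the strip
$$ B=\{(u,v)\in\R^2~|~0\le v-u\le 2\pi\}~. $$
Its past boundary is $\{v=u\}$ and its future boundary is $\{v=u+2\pi\}$. Light-like
lines form two foliations, which we orient towards the future:
\begin{itemize}
\item $\cF_1$, along which $u$ is constant and $v$ increases,
\item $\cF_2$, along which $v$ is constant and $u$ decreases.
\end{itemize}
The universal cover $\tilde G$ of $G$ acts on the universal cover $\R$ of
$\partial\HH^2_-$ by increasing maps commuting with $\phi\mapsto\phi+2\pi$. Since $u$
and $v$ are the past endpoints of the two leaves through $(u,v)$, it acts on $B$ by
$g(u,v)=(gu,gv)$.

We call \emph{time reversal} the map $(x_0,x_1,x_2)\mapsto(-x_0,x_1,-x_2)$. It exchanges
past and future, and sends the leaves of each $\cF_i$ to leaves of $\cF_i$.

\subsection{Singular HS-surfaces}

A singular HS-surface carries a $(G,\HS^2)$-structure outside a discrete set of
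singular points. We spell out the definitions of \cite[Sections 3.3--3.8]{BBS11} in
their cut-and-paste form, with the sign convention of Section 3.7 there.

Let $p$ be a point in the closure of $\dS^2$. Two time-like geodesic rays of $\dS^2$
issued from $p$, both to the future or both to the past, bound a \emph{wedge}. One side
is sent to the other by a unique element of $G$ fixing the vectors of $p$. This element
is hyperbolic if $p\in\dS^2$ and parabolic otherwise. We use it to glue the two sides.

\begin{defi}
A singular HS-surface is \emph{positive and causal} if its de Sitter part contains no
closed causal curve (such a curve is allowed to cross singular points), and if each
singularity is one of the following.
\begin{itemize}
\item A \emph{massive particle}, that is, a hyperbolic cone point of angle less than
$2\pi$, or a hyperbolic \emph{cusp}.
\item A \emph{tachyon} (if $p\in\dS^2$) or a \emph{light-like singularity} (if
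$p\in\partial\HH^2_\pm$), obtained by removing a wedge at $p$ and gluing the sides.
\item A \emph{BTZ-like singularity}, obtained by keeping only the wedge and gluing its
sides. It is \emph{past} if the wedge lies in the future of $p$, \emph{future} in the
opposite case, and \emph{extreme} if $p\in\partial\HH^2_\pm$.
\end{itemize}
\end{defi}

The other singularities of \cite{BBS11} are excluded there by causality (Misner
singularities, degree at least $4$) or by positivity (a wedge is inserted instead of
removed). At a tachyon the missing wedge can always be taken in the future: moving half
of the neighborhood by the gluing map transfers the gap to the opposite wedge. The
definition is invariant under time reversal.

\subsection{Light-like lines near singularities}\label{ssc:local}

Consider a tachyon, or a light-like singularity on $\partial\HH^2_-$, built at
$p=(a,b)\in B$, so that $a\le b<a+2\pi$. The wedge lies in the quadrant $\{u<a,\ v>b\}$.
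Let $r$ be the ray $\{u=a,\ v\geq b\}$, and let $g\in\tilde G$ be the gluing map, lifted
so as to fix $a$ and $b$, which sends the side of the wedge nearer to $r$ onto the other
side. It pushes time-like rays away from $r$ and towards $\{v=b\}$, which means that
\begin{equation}\label{eq:pos}
 gv\le v\quad\text{for all } v\in[b,a+2\pi]~.
\end{equation}
Move by $g$ the sector lying between $r$ and the wedge. This closes the gap and gives
the following model: \emph{a neighborhood of $p$ is cut along $r$, and the point $(a,v)$
on the side $u>a$ is glued to the point $(a,gv)$ on the side $u<a$.} Time reversal gives
a model for light-like singularities on $\partial\HH^2_+$, again cut along $\cF_1$. We
note two consequences.

\begin{itemize}
\item[(A)] Each closed side of the leaf of $\cF_1$ through the singularity is the same
as at a regular point. So is the closed hyperbolic side of a light-like singularity.
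\item[(B)] Replacing $v$ by $g^{-1}v$ in the quadrant $\{u\le a,\ v\ge b\}$ gives a
topological chart. In this chart $\cF_1$, $\cF_2$ and the boundary of the de Sitter part
look as they do at a regular point.
\end{itemize}

Near a past BTZ-like singularity the metric is $-ds^2+f(s)^2dx^2$, with $x$ in a circle.
Here $f(s)=\sinh s$ and the singularity is at $s=0$, or, in the extreme case,
$f(s)=e^s$ and it is at $s=-\infty$. Hence $s$ decreases along each past-directed
light-like line, and this line converges to the singularity. The future case is
symmetric.

We will use the Poincar\'e--Bendixson theorem (see \cite{Cie12}) in the following form.
\emph{If an oriented topological foliation of an open subset $U$ of the sphere has a
half-leaf contained in a compact subset of $U$, then it has a closed leaf.} The usual
proof needs no smoothness. By Jordan's theorem the half-leaf meets any transverse arc in
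a monotone sequence, so its limit set meets the arc at most once. A leaf in this limit
set crosses some transverse arc infinitely often, hence always at the same point.

\section{Classification of positive causal HS-spheres}\label{sc:class}

From now on $\Sigma$ is a positive causal singular HS-surface homeomorphic to the
sphere. Apart from the cusps and the extreme BTZ-like singularities, its points modelled
on $\partial\HH^2_\pm$ form finitely many disjoint circles, the \emph{circles of
photons}. The \emph{regions} of $\Sigma$ are the components of the complement of these
circles, of the cusps and of the extreme BTZ-like singularities. They are of two kinds.
\begin{itemize}
\item A \emph{hyperbolic region} is past or future. It is a hyperbolic surface with
finitely many cone points. Its metric is complete, since its closure is compact and its
boundary is at infinite distance.
\item For a \emph{de Sitter region} $T$, we denote by $T^\circ$ the complement in $T$ of
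the BTZ-like singularities. By (B), $\cF_1$ and $\cF_2$ are oriented topological
foliations of $T^\circ$. The \emph{ends} of $T$ are the components of
$\overline T\setminus T^\circ$. Each is a circle of photons or a BTZ-like singularity,
extreme or not.
\end{itemize}
A circle of photons has a de Sitter region on one side and a hyperbolic region on the
other, and it is called past or future according to the latter. Thus every end is either
past or future.

\subsection{Photons}

Let $C$ be a circle of photons and $H$ the adjacent hyperbolic region. Up to time
reversal, they are past. Let $A$ be a collar of $C$ in $H\cup C$ without massive
particles. By (A), it is locally modelled on the closed disk $\overline{\HH^2_-}$, so it
has a developing map $\cD:\tilde A\to\overline{\HH^2_-}$. The restriction of $\cD$ to
$\tilde C$ lifts to a local homeomorphism $d:\tilde C\to\R$, which is necessarily a
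homeomorphism onto an open interval $I$. One of the two generators of $\pi_1(C)$ has a
holonomy $\gamma\in\tilde G$ satisfying $\gamma x>x$ for all $x\in I$.

\begin{defi}
The circle $C$ is \emph{complete} if $I=\R$.
\end{defi}

\begin{remark}\label{rk:turn}
If $I$ contains a closed interval of length $2\pi$, then $C$ is complete. Indeed the
fixed set of $\gamma$ is $2\pi$-periodic and disjoint from $I$, hence empty, whereas a
finite endpoint of $I$ would be fixed.
\end{remark}

\subsection{Hyperbolic regions}

\begin{prop}\label{pr:hyp}
If $C$ is complete, then $H$ is a disk and its boundary in $\Sigma$ is $C$.
\end{prop}

\begin{proof}
We work in the conformal disk model, with center $o$ and with $\phi$ increasing
counterclockwise.

\smallskip
\emph{A convex curve.} Choose a geodesic ray $m$ whose points are equidistant from $o$
and $\gamma o$, and let $\xi\in\R$ be a lift of its endpoint. For $z\in m$, the points
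$z$ and $\gamma^{-1}z$ are at the same distance $R$ from $o$. Since
$\gamma^{-1}\xi<\xi$, for $z$ far along $m$ they are joined by a counterclockwise
circular arc $\alpha$ centered at $o$, going from $\gamma^{-1}z$ to $z$, whose angle
$\theta>0$ is close to $\xi-\gamma^{-1}\xi$. (This angle may exceed $2\pi$.)

As $z$ goes to infinity, $\alpha$ converges in the $C^1$ sense to the boundary arc
parametrized by $[\gamma^{-1}\xi,\xi]$. Since $d$ is onto, this boundary arc lifts to a
fundamental arc of $\tilde C$. Since $\cD$ is an equivariant local diffeomorphism,
$\alpha$ lifts to a nearby arc of $\tilde A$, whose endpoints are related by the deck
transformation. Its projection is a closed curve $c$, piecewise $C^1$-close to $C$. We
fix $z$ so far that $c$ is a graph over $C$ in the collar $A$. Then $c$ is simple, and it
cuts $H$ into an annulus adjacent to $C$ and a connected surface $K$, with boundary $c$,
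lying on its left.

The only possible corner of $c$ is the point where $\alpha$ is followed by
$\gamma\alpha$. These arcs are centered at $o$ and $\gamma o$, so $c$ turns there by the
oriented angle $\beta$ from $[z,o]$ to $[z,\gamma o]$. If $\gamma o=o$ then $\beta=0$.
Otherwise the two halves of the bisector of $[o,\gamma o]$ give opposite signs, and we
take for $m$ the half with $0<\beta<\pi$. Thus the corner, if there is one, is convex.

\smallskip
\emph{The enclosed area.} As $H$ is complete, each interior point $q$ of $K$ is joined to
$c$ by a shortest path. This path does not run through a cone point, where one of its two
angles would be less than $\pi$. It does not start at a convex corner, where it would
make an acute angle with $c$. It is therefore a geodesic normal to $c$. Its length is at
most $R$: otherwise the neighboring normals would meet it at distance $R$, giving a broken
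path to $q$ of the same length, which could be shortened.

It follows that $K$ is compact, and covered by inward normal segments of length at most
$R$. At distance $\rho$ along the normals the area element is
$\sinh(R-\rho)\,d\rho\,d\phi$, so
$$ \Area(K)\le\theta(\cosh R-1)~. $$

\smallskip
\emph{Conclusion.} The curve $c$ has length $\theta\sinh R$ and geodesic curvature
$\coth R$. If $\theta_1,\dots,\theta_n$ are the cone angles of $H$, the Gauss--Bonnet
formula gives
$$ 2\pi\chi(K)=\theta\cosh R-\Area(K)+\beta+\sum_i(2\pi-\theta_i)\ \ge\ \theta\ >\ 0~. $$
So the compact connected surface $K$, whose boundary is not empty, is a disk. The closure
of $H$ is the union of $K$ and of the closed annulus between $c$ and $C$.
\end{proof}

\begin{remark}
The corresponding step of \cite[Proposition 5.1]{BBS11} seeks, when $H$ is not a disk, a
closed geodesic cutting off a funnel without cone points. Such a geodesic need not exist.
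In a complete hyperbolic annulus with two funnels, take a simple geodesic loop $\lambda$
based at a point $x$ inside one funnel. Its outer angle at $x$ exceeds $\pi$. Remove a
thin wedge going outwards from $x$ and glue its sides, so that this angle becomes
$\omega>\pi$. If this end still contained a regular funnel, $\lambda$ would avoid it,
since a geodesic entering a funnel never leaves it. Between $\lambda$ and the funnel there
would be a regular annulus of area $\pi-\omega<0$.
\end{remark}

\subsection{De Sitter regions}

\begin{lemma}\label{lm:ends}
A de Sitter region $T$ has exactly one past end and one future end, and $T^\circ$ is an
annulus. Each leaf of $\cF_1$ or $\cF_2$ goes from a point of the past end to a point of
the future end.
\end{lemma}

\begin{proof}
The local models of Section~\ref{ssc:local} and the compactness of the ends give the
following property, as well as its time reverse.
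\begin{itemize}
\item[($*$)] A future half-leaf starting close enough to a future end stays in any
prescribed neighborhood of this end, and converges to one of its points.
\end{itemize}
Let $\ell$ be a future half-leaf of $\cF_i$. It does not accumulate on a past end, by the
reverse of ($*$), because the past half-leaf of each of its points contains the origin of
$\ell$. It does not stay in a compact subset of $T^\circ$, because the
Poincar\'e--Bendixson theorem would give a closed leaf, which is a closed causal curve. So
$\ell$ accumulates on a future end, and by ($*$) converges to a point of it.

Again by ($*$), the points whose future half-leaf goes to a given future end form a
non-empty open set. These sets partition the connected surface $T^\circ$, so there is
exactly one future end. The same holds in the past. Finally $T^\circ$ is a domain of the
sphere bounded by two disjoint circles or points, hence an annulus.
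\end{proof}

\begin{prop}\label{pr:ds}
If both ends of a de Sitter region $T$ are circles of photons, then both are complete.
\end{prop}

\begin{proof}
Let $C$ be the past end and $C'$ the future end. By time reversal it is enough to treat
$C$. By Lemma~\ref{lm:ends} and (B), the leaves of $\cF_1$, with their endpoints, fiber
the closed annulus $\overline T$ over $C$. Cut the universal cover of $\overline T$ along
the lifts of finitely many of these leaves, at least one, chosen so as to contain all the
singular points of $\overline T$.

Each closed band between two consecutive cuts is simply connected and, by (A), locally
modelled on $B$. So it has a developing map $(u,v)$ into $B$, which we normalize by
$u=v=d$ on its side in $\tilde C$. On its side in $\tilde C'$ we have $v=u+2\pi$. The
value $u(q)$ is the image under $d$ of the past endpoint of the leaf of $\cF_1$ through
$q$. Hence $u$ is continuous across the cuts and takes its values in $I$.

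On a cut $\{u=a\}$ the function $v$ has two values, $v_+$ from the side $u>a$ and $v_-$
from the side $u<a$. Both increase from $a$ to $a+2\pi$ along the cut. We claim that
\begin{equation}\label{eq:jump}
 v_-\le v_+~.
\end{equation}
On each regular segment of the cut, the two developing maps differ by some $h\in\tilde G$
fixing $a$, so that $v_-=hv_+$ there. Let us check by induction that $hv_+\le v_+$ on this
segment and on all the rest of the cut above it. On the first segment, $h$ is the identity
if the past endpoint is regular, and is the parabolic gluing map otherwise, so
\eqref{eq:pos} applies. When we pass a tachyon $p$, the model of Section~\ref{ssc:local}
replaces $h$ by $gh$, where $g$ satisfies \eqref{eq:pos} with $b=hv_+(p)$. Above $p$ we
have $hv_+\in[b,a+2\pi]$, and therefore $ghv_+\le hv_+\le v_+$. This proves
\eqref{eq:jump}, at the singular points too by continuity.

Now follow a leaf of $\cF_2$ from its endpoint $q\in\tilde C$ to its endpoint
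$q'\in\tilde C'$. It is a compact arc along which $u$ decreases, so it crosses finitely
many cuts, each from the side $u>a$ to the side $u<a$. The function $v$ is constant along
it in each band, and by \eqref{eq:jump} does not increase at the crossings. Hence
$$ u(q')+2\pi=v(q')\le v(q)=u(q)~. $$
Since $u(q)$ and $u(q')$ belong to $I$, Remark~\ref{rk:turn} shows that $C$ is complete.
\end{proof}

\begin{theorem}[Barbot--Bonsante--Schlenker]\label{tm:main}
A positive causal singular HS-surface $\Sigma$ homeomorphic to the sphere has at most one
past and at most one future hyperbolic region. Exactly one of the following holds.
\begin{enumerate}
\item \emph{Causally regular case.} The regions of $\Sigma$ are a past hyperbolic disk, a
future hyperbolic disk, and a de Sitter annulus joining them. There are no cusps and no
BTZ-like singularities.
\item \emph{Black holes, or white holes.} There is exactly one hyperbolic region and at
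least one de Sitter region. Each de Sitter region is a disk with exactly one BTZ-like
singularity, or a disk punctured at an extreme BTZ-like singularity.
\item \emph{Big Bang or Big Crunch.} The only region is hyperbolic, future or past. With
its cusps, it makes $\Sigma$ a singular hyperbolic sphere.
\item \emph{A white hole and a black hole.} The only region is de Sitter, and $\Sigma$ has
exactly two BTZ-like singularities, extreme or not, one past and one future.
\end{enumerate}
\end{theorem}

\begin{proof}
If there is no circle of photons, the union of the regions is the complement of a finite
set, so there is only one region. If it is hyperbolic we are in case (3). If it is de
Sitter, its ends are points and Lemma~\ref{lm:ends} gives case (4).

Suppose that some de Sitter region $T$ has two circles of photons as ends. By
Lemma~\ref{lm:ends}, one is past, the other is future, and $T=T^\circ$ is an annulus. By
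Propositions~\ref{pr:ds} and~\ref{pr:hyp}, each circle is the whole boundary of a
hyperbolic disk. The union of $\overline T$ and of these two disks is open and closed in
$\Sigma$, so it is $\Sigma$. This is case (1).

In the remaining case there is a circle of photons, and no de Sitter region has two. Let
$H$ be a hyperbolic region adjacent to such a circle. By Lemma~\ref{lm:ends}, the closure
of each de Sitter region adjacent to $H$ is a closed disk containing exactly one BTZ-like
singularity, extreme or not. The union of $\overline H$ and of these disks is open and
closed, so it is $\Sigma$. This is case (2).

The four cases are told apart by their numbers of regions of each kind, and none has two
past or two future hyperbolic regions.
\end{proof}

\end{document}
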